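\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Kosterlitz-Thouless Transition Survives Shape Fluctuations
on a Surface of Genus Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the disclination unbinding transition on a hexatic sphere of radius
$R$ with harmonic shape fluctuations. These fluctuations screen the
disclinations, and it has been argued that they remove the transition when the
ratio $K_A/\kappa$ of hexatic to bending rigidity is large. We prove that they
do not. Our order parameter is the free energy $\Delta F$ of the net charge of
twelve disclinations that the sphere must carry. For every fixed $K_A/\kappa$
and every fugacity, the temperature below which $\Delta F$ grows as $\ln R$ is
exactly that of the rigid sphere. If $K_A/\kappa$ grows as $(R/a)^{2\theta}$,
where $a$ is the core size, then
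$\Delta F/\ln(R/a)\to12[(1-\theta)\pi K_A/36-2T]_+$ for large $R$ and small
fugacity, and this value is an upper bound at every fugacity. The transition
temperature at small fugacity is therefore $(1-\theta)\pi K_A/72$, which
vanishes only at $\theta=1$. The proofs combine a correlation inequality with a
multipole expansion of the massive sine-Gordon model on the sphere.
\end{abstract}

\maketitle

Hexatic order in a flat film disappears at a Kosterlitz-Thouless (KT)
transition, where disclinations unbind \cite{KT,NH}. On a membrane that can
bend, Gaussian curvature is a second source of disclination charge \cite{NP}.
A sphere differs from a plane in two ways. It must carry twelve more five-fold
than seven-fold disclinations, and its Gaussian curvature changes at first
order in the displacement. Park \cite{Park} and Park and Lubensky \cite{PL}
showed that this linear coupling gives the disclinations a Yukawa interaction
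of range $R/\mu$, where $\mu^2=K_A/\kappa$. By analogy with an infinite
superconducting film, they concluded that the transition temperature drops to
zero once this range is smaller than the sphere. Reference~\cite{Park} places
the crossover at $\mu=1/2$. The undulation spectrum has since been computed
with the defects held fixed \cite{LN}, and the rigid sphere has been studied by
approximate renormalization group methods \cite{OT,TPS}. For flat films, the
balance between the energy and the entropy of a screened vortex is a familiar
estimate \cite{Minnhagen,Pierson}. Simulations of the net vorticity with a
screening length proportional to the system size still show a transition
\cite{DLW}, which casts doubt on the analogy.

Rigorous work has concentrated on flat geometry. Fr\"ohlich and Spencer
\cite{FS} proved that the lattice Coulomb gas has a dipole phase. At small
fugacity, Marchetti and Klein \cite{MK} and Dimock and Hurd \cite{DH} controlled
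this phase up to the KT value of the coupling, and Falco \cite{Falco}
constructed the transition line. Recent advances include a free energy
expansion for the continuum plasma \cite{BS} and the scaling limit of the
discrete Gaussian model throughout its rough phase \cite{OAI}. These works do
not treat a curved surface, its topological charge, or the coupling to shape.

In this paper, we determine the phase boundary of the fluctuating sphere by
proving bounds from both sides. We keep the harmonic Hamiltonian of
Ref.~\cite{Park}, but we let all disclinations move and interact, including the
twelve required by topology. We first show that a fixed $K_A/\kappa$ does not
shift the transition at all [Eq.~(\ref{res1})]. We then find the transition
temperature when $K_A/\kappa$ grows with $R$
[Eqs.~(\ref{res2a})--(\ref{res2c})]. Finally, we show that the neutral gas of
Ref.~\cite{Park} is a dielectric at low temperature and small fugacity,
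uniformly in $K_A/\kappa$ [Eq.~(\ref{res3})].

We measure lengths in units of the core radius, $a=1$. The surface is
$R(1+\rho){\bf e}_r$, and we expand $\rho$ in real spherical harmonics $Y_{lm}$,
orthonormal on the unit sphere. Let $v_x$ be a unit charge spread uniformly
over the geodesic disc of radius $1$ about $x$, and let $u$ be a unit charge
spread uniformly over the sphere. For a charge distribution $w$ we write
$w(h)=\int h\,dw$ and $w_{lm}=w(Y_{lm})$. Disclinations of strengths
$2\pi s_i/6$, $s_i=\pm1$, give the charge $n=\sum_is_iv_{x_i}$. The Hamiltonian
is \cite{Park,LN}
\begin{equation}
{\cal H}=\frac{\kappa}{2}\sum_{l\ge2,m}D_l^2\rho_{lm}^2
+\frac{K_A}{2}\sum_{l\ge1,m}
\frac{[(\pi/3)n_{lm}-D_l\rho_{lm}]^2}{l(l+1)},
\label{ham}
\end{equation}
where $D_l=(l-1)(l+2)$. Integration over the shape leaves the weight
$e^{-\|n\|^2/2}$, with
\begin{equation}
\|w\|^2=4\pi\sigma\sum_{l\ge1,m}\frac{w_{lm}^2}{l(l+1)+\mu_l^2},
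\qquad \sigma=\frac{\pi K_A}{36T},
\label{kernel}
\end{equation}
and $\mu_l=\mu$ for $l\ge2$. The modes $l=1$ are translations and give
$\mu_1=0$, whereas Ref.~\cite{Park} has $\mu_1=\mu$. We allow any
$0\le\mu_1\le\mu$. We assume $\mu\le R/2$, and define the screening length
$\lambda$ and the exponent $0\le\theta\le1$ by
\begin{equation}
\lambda=R/\max(\mu,1)=R^{1-\theta+o(1)}\qquad(R\to\infty).
\end{equation}
A fixed $K_A/\kappa$ has $\theta=0$. Below, $C$ and $c$ are positive constants
independent of $R$, which may change from line to line. Since
$\sum_m(v_x)_{lm}^2\le(2l+1)/4\pi$ and $\sum_{l,m}(v_x)_{lm}^2\le CR^2$,
splitting the sum in Eq.~(\ref{kernel}) at $l=R$ gives
\begin{equation}
\|v_x\|^2\le2\sigma\ln\lambda+C ,
\label{self}
\end{equation}
with $C$ independent of $\mu$.

At fugacity $y$, the partition function in the presence of an external charge
$w$ is
\begin{equation}
Z(w)=\sum_{N\ge0}\frac{y^N}{N!}\int\prod_{i=1}^Nd^2x_i
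\sum_{\{s_i\}}\delta(n+w)\,e^{-\|n+w\|^2/2},
\end{equation}
where $\delta(n+w)$ is $1$ if the total charge vanishes and $0$ otherwise.
The neutral Yukawa gas of Ref.~\cite{Park} is $Z(0)$. The hexatic sphere itself
is described by $Z(-12u)=Z(12u)$. We define
\begin{equation}
f(w)=Z(w)/Z(0),\qquad \Delta F=-T\ln f(12u).
\end{equation}
Thus $\Delta F$ is the free energy of the topological charge. Following the
original KT criterion, we call the sphere hexatic if
$\liminf_{R\to\infty}\Delta F/\ln R>0$.

Let $\Phi$ be the Gaussian field with $\langle\Phi(w)^2\rangle=\|w\|^2$. For
$w$ of integer total charge $k$, the sine-Gordon form of $Z$ is
\begin{equation}
Z(w)=\int_0^{2\pi}\!\frac{d\omega}{2\pi}\,e^{ik\omega}
\left\langle e^{i\Phi(w)}W[\Phi+\omega]\right\rangle,\qquad
W[\Phi]=e^{2y\int d^2x\cos\Phi(v_x)}.
\label{sg}
\end{equation}
Since $W>0$, we have $0\le f\le1$. In the gas described by $Z(ku)$, the mean
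charge is uniform by rotational symmetry. Jensen's inequality therefore gives,
for every neutral $\psi$,
\begin{equation}
f(ku+\psi)\ge f(ku)\,e^{-\|\psi\|^2/2}.
\label{jensen}
\end{equation}

Our other inequalities come from superposing two independent copies of the gas,
with charges $n$ and $n'$. The charges $n+n'$ and $n-n'$ occupy the same cores
and have independent signs. Both copies are neutral exactly when their sum and
difference are. The parallelogram law for $\|\cdot\|^2$ then gives
\begin{equation}
f(w)f(w')=\big(A(w+w'),A(w-w')\big),\qquad
A(w)=\frac{1}{Z(0)}\sum_{\{s_i\}}\delta(n+w)e^{-\|n+w\|^2/4}.
\label{dup}
\end{equation}
Here $A(w)$ is a function of the core positions, and the scalar product has the
weight $\sum_N(y^N/N!)\int\prod_id^2x_i$. In particular $|A(w)|^2=f(w)$, so
\begin{align}
f(w)^2f(w')^2&\le f(w+w')f(w-w'),\label{rsd}\\
f(w+w')+f(w-w')-2f(w)f(w')&=|A(w+w')-A(w-w')|^2\ge0.\label{gin}
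\end{align}
The first is the inequality of Regev and Stephens-Davidowitz, and we have
followed their proof \cite{RSD}. The second is Ginibre's inequality in the form
used by Fr\"ohlich and Y.~M. Park \cite{Ginibre}. Because
$\partial_yZ(w)=\int d^2x\,[Z(w+v_x)+Z(w-v_x)]$, it implies
\begin{equation}
\partial_yf(w)=\int d^2x\,|A(w+v_x)-A(w-v_x)|^2\ge0.
\label{dy}
\end{equation}

Equation~(\ref{gin}) also gives monotonicity in the interaction. Average
$Z(w+\psi)$ over a centered Gaussian $\psi$ with finitely many independent
components $\psi_{lm}$, $l\ge1$. Up to a constant factor, this adds the variance
of $\psi_{lm}$ to the inverse of the coefficient of $w_{lm}^2$ in
Eq.~(\ref{kernel}). The new value of $f(w)$ is
\begin{equation}
\langle f(w+\psi)\rangle_\psi\big/\langle f(\psi)\rangle_\psi\ge f(w).
\label{average}
\end{equation}
By dominated convergence, lowering any set of coefficients raises $f$. At fixed
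$K_A$, $\kappa$ and $y$, the hexatic temperatures thus form an interval. We
call its upper end $T_c(y,\mu)$, and set $T_c=0$ if it is empty. Monotonicity
gives $T_c(y,\mu)\le T_c(y,0)$.

For fixed $\mu$ the reverse inequality also holds. Let $f$ refer to the rigid
sphere at coupling $\sigma$, and $f'$ to the fluctuating sphere at any
$\sigma'>\sigma$. Choose $l_0$ so that
$\sigma'/[l(l+1)+\mu^2]\ge\sigma/l(l+1)$ for $l>l_0$. By monotonicity, $f'(w)$
is at most the left side of Eq.~(\ref{average}), with variances
$\mu^2/4\pi\sigma$ in the modes $1\le l\le l_0$. Equation~(\ref{rsd}) gives
$f(w+\psi)^2f(\psi)^2\le f(w+2\psi)f(w)\le f(w)$. Using Eq.~(\ref{jensen}) and
$f\le1$, we obtain
\begin{equation}
f(w+\psi)\le\big[f(w)^{1/2}e^{\|\psi\|^2/2}\big]^{1/(1+\mu^2)}.
\end{equation}
The average of $e^{\|\psi\|^2/2(1+\mu^2)}$ is finite and independent of $R$,
and $\langle f(\psi)\rangle_\psi\ge c$ by Eq.~(\ref{jensen}). Hence
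$f'(12u)\le Cf(12u)^{1/[2(1+\mu^2)]}$. If the rigid sphere is hexatic at
$\sigma$, the fluctuating sphere is hexatic at every $\sigma'>\sigma$. This
proves our first result,
\begin{equation}
T_c(y,\mu)=T_c(y,0)\qquad\text{for every }y>0\text{ and every fixed }\mu .
\label{res1}
\end{equation}

To find the value of $T_c$, and to let $\mu$ grow with $R$, we expand the gas
in multipoles. The method is that of Fr\"ohlich and Spencer \cite{FS}, with
growing scale ratios as in Ref.~\cite{MK}. We give it in full, because we need
it on a sphere, with a mass, in charged sectors, and on both sides of the
transition.

Let $\phi$ be the Gaussian field of covariance
$4\pi\sigma(-\nabla^2+\lambda^{-2})^{-1}$. For $l\ge1$ this covariance does not
exceed that of $\Phi$. We may therefore replace $\Phi$ by $\phi+\xi$, where
$\xi$ is an independent Gaussian field, at the price of an extra Gaussian
constant mode of variance at most $\sigma$. In a sector of fixed charge this
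mode contributes only a factor bounded above and below. Fix a core $v=v_{x_0}$,
and set $\nu=(u-v)/2$ and $\Theta=\xi+\omega$. For $0\le k\le12$, up to such
factors,
\begin{align}
Z(ku)&\propto\int\frac{d\omega}{2\pi}\,e^{ik\omega}
\langle W[\phi+\Theta]\rangle_{\phi,\xi},\nonumber\\
Z(ku-\nu)&\propto\int\frac{d\omega}{2\pi}\,e^{i(k-1/2)\omega}
\big\langle e^{i(\phi+\Theta)(v)/2}\,W[\phi+\Theta]\big\rangle_{\phi,\xi}.
\label{sectors}
\end{align}

A \emph{molecule} is a factor $1+\gamma\cos\vartheta$, with activity
$\gamma\ge0$ and phase $\vartheta=\phi(\chi)+\Theta(\chi^0)$. Its bare charge
$\chi^0$ is a sum of $p$ terms $\pm v_x$. Its dressed charge $\chi$ has the same
total charge $Q$. We also allow one \emph{marked} molecule
$1+t\gamma e^{i\vartheta}$, in which one of the $p$ terms is $+v/2$. An ensemble
is a finite set of molecules. We construct probability distributions over
ensembles, independent of $\Theta$ and $t$, such that for arbitrary $\Theta$
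\begin{equation}
\big\langle\big(1+te^{i(\phi+\Theta)(v)/2}\big)W[\phi+\Theta]\big\rangle_\phi
=\overline{\Big\langle\prod\text{molecules}\Big\rangle_\phi}\;.
\label{rep}
\end{equation}
The bar is the average over ensembles. The terms of order $t^0$ and $t^1$ give
the two lines of Eq.~(\ref{sectors}).

Fix $0<\delta<\min(1,\sigma)$ and a number $L$, to be taken large depending only
on $\sigma$ and $\delta$. Define
\begin{equation}
L_j=2^jL,\qquad r_0=2,\qquad r_{j+1}=L_jr_j,\qquad M_j=L_j^{6+13\sigma},
\end{equation}
and let $J$ be the last index with $r_J\le\lambda$. For any $z_0\ge8\pi y$, put
\begin{equation}
z_j=z_0(r_j/2)^{2-\sigma+2\delta},\qquad
\hat z_j=(r_j/2)^{2\delta-\sigma/4},\qquad
\zeta=\max_{j\le J}z_jM_j .
\end{equation}
We assume $\zeta\le1/2$. To a molecule of charge $Q$ we assign the integer
$g=\min\{12,(\lceil|Q|\rceil-1)_+\}$. We say that a disc \emph{carries} a
molecule if it contains its cores and the supports of all the functions $h$
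used below to dress it.

At stage $j$ every molecule is either active or frozen. Frozen molecules are
neutral and are never changed again. Each active molecule has a center and is
carried by the disc of radius $r_j$ about it. No disc of radius $r_j$ contains
more than $C$ active centers. The active molecules obey
\begin{equation}
\gamma p^2\le
\begin{cases}
z_j\,(z_jM_j)^g&\text{if unmarked},\\
\hat z_j\,(z_jM_j)^g&\text{if marked and }Q>0,\\
\zeta\,\hat z_j\,(z_jM_j)^g&\text{if marked and }Q<0.
\end{cases}
\label{hyp}
\end{equation}
Throughout the induction on $j$, $C$ is a pure number that does not depend on
$L$.

To start, divide the sphere into the Voronoi cells of a maximal set of points
at mutual distance at least $1$. In a cell of area $S\le\pi$, expansion of the
exponential gives
\begin{equation}
e^{2y\int d^2x\cos\vartheta_x}=\sum_{p\ge1}2^{-p}\,
\overline{\Big[1+\frac{(4yS)^p}{p!}\cos\sum_{i=1}^ps_i\vartheta_{x_i}\Big]},
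\end{equation}
where $\vartheta_x=(\phi+\Theta)(v_x)$, and the positions and signs are
independent and uniform. This is one molecule per cell, with $\chi=\chi^0$,
$\gamma p^2\le z_0^p$ and $g\le p-1$. The marked molecule has $\gamma=p=1$ and
$Q=1/2$. Thus Eqs.~(\ref{rep}) and (\ref{hyp}) hold at $j=0$.

The step from $j$ to $j+1$ begins by merging molecules. With
$\alpha=2^{1/N}-1\ge1/(2N)$ and $|s|=\sum_i|s_i|$,
\begin{equation}
\prod_{i=1}^N(1+\gamma_i\cos\vartheta_i)=
\sum_{s\in\{0,\pm1\}^N\setminus\{0\}}\Big(\frac{\alpha}{2}\Big)^{|s|}
\Big[1+\prod_{i:\,s_i\ne0}\frac{\gamma_i}{\alpha}\;
\cos\sum_is_i\vartheta_i\Big].
\label{merge}
\end{equation}
The weights add up to $(1+\alpha)^N-1=1$. So $N$ molecules are replaced by one
random molecule, and each constituent that is retained contributes a factor at
most $2N$. The same identity holds when one factor is marked. In that case the
terms that retain it have an exponential in place of the cosine, and the
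overall sign of $s$ is chosen to give the marked constituent the sign $+$. We
call the outcome a \emph{single} if it consists of one molecule of stage $j$,
and a \emph{composite} otherwise.

Put $B_j=r_{j+1}/20$, and abbreviate it to $B$. We merge active molecules in
three rounds.

(i) Take the Voronoi cells of a maximal set of points at mutual distance at
least $B$. In each cell, merge the $N\le CL_j^2$ unmarked molecules centered
there. The marked molecule takes no part and counts as a single.

(ii) As long as two singles have centers within $4B$, merge them.

(iii) As long as a single and a composite have centers within $7B$, merge them.

A single keeps its center. A composite takes the center of one constituent when
it is first formed, and keeps it afterwards. After round (ii), composites are
carried by discs of radius $5B$, and singles are more than $4B$ apart. A single
that survives round (iii) is therefore more than $2B$ from every part of every
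composite, including the singles absorbed in that round. At the end all
molecules are carried by discs of radius $8B<r_{j+1}$. There is at most one
center per cell, apart from that of the marked molecule. This gives the
geometric conditions at stage $j+1$.

Each merging in rounds (ii) and (iii) removes a center. Those that involve a
given constituent remove centers within $14B$ of it, so there are at most $C$
of them. Also $\sum p_i\le\prod2p_i$. For large $L$, the new value of
$\gamma p^2$ is thus at most the product of the old values times
$L_j^{2+\delta}$ for each unmarked constituent and $L_j^{\delta}$ for the marked
one. We now freeze the neutral singles. They are carried by discs of radius
$r_j$ with centers more than $4B_j$ apart, and they satisfy
\begin{equation}
\gamma p^2\le L_j^{2+\delta}z_j\le1/2 .
\label{frozen}
\end{equation}

Next we extract the self-energy of each charged single. This requires a trial
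potential that is constant on every frozen molecule, and we obtain one by
shrinking these molecules to points. For $i<j$, let $\Psi_i$ be the identity
outside the discs of radius $B_i$ about the centers frozen at step $i$. Inside
each disc, let it act on the geodesic radius by
\begin{equation}
r\mapsto B_i\,(r-2r_i)_+/(B_i-2r_i).
\end{equation}
This map moves points by at most $2r_i$. It does not stretch circles, and it
stretches radii by at most $(1-40/L_i)^{-1}$. Since $\sum_{i'<i}2r_{i'}\le r_i$,
the composition $\Psi=\Psi_{j-1}\circ\cdots\circ\Psi_0$ sends the carrying disc
of each molecule frozen before step $j$ to a point. It moves points by at most
$r_j$, and its Lipschitz constant is at most $\Lambda=(1-80/L)^{-1}$.

Let $d(x)$ be the distance from $\Psi(x)$ to the center of the single, and set
\begin{equation}
h_0=\Big[\ln\frac{B}{4\max(d,2r_j)}\Big]_+,\qquad
h_1=\Big[1-\Big|\frac{8d}{B}-4\Big|\Big]_+,\qquad
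h=h_0-\frac{\int h_0}{\int h_1}\,h_1 .
\end{equation}
The function $h$ has zero integral and is supported within distance $B$ of the
center. It equals $H=\ln(L_j/160)$ on the disc that carries the single. If $r$
is the distance from $x$ to the center, then $|d-r|\le r_j$, and so
$h_0\le[\ln(B/2r)]_+$. Hence $\int h_0$ and $\int h_0^2$ are at most $CB^2$,
while $\int h_1\ge cB^2$. The gradients of $h_0$ and $h_1$ have disjoint
supports, circles have length at most $2\pi r$, and $B\le\lambda$. Therefore
\begin{equation}
{\cal E}\equiv\int\big(|\nabla h|^2+\lambda^{-2}h^2\big)
\le\Lambda^2\int_{r_j}^{B}\frac{2\pi r\,dr}{\max(r-r_j,2r_j)^2}+C
\le2\pi\Lambda^2\ln L_j+C .
\end{equation}

We replace the dressed charge of the single by
\begin{equation}
\chi'=\chi-\frac{Q}{2\pi}(-\nabla^2+\lambda^{-2})h ,
\end{equation}
which has the same total charge because $\int h=0$. We have $\chi(h)=QH$. The
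dressed charge of every other molecule annihilates $h$, since that molecule is
either neutral with $h$ constant on its disc, or disjoint from the support of
$h$. If $\eta$ is any combination of these other charges, Gaussian integration
gives
\begin{equation}
\big\langle e^{i\phi(\eta\pm\chi)}\big\rangle_\phi
=e^{-\sigma Q^2(2H-{\cal E}/2\pi)}
\big\langle e^{i\phi(\eta\pm\chi')}\big\rangle_\phi .
\end{equation}
Expanding the product in Eq.~(\ref{rep}) into exponentials, we see that it keeps
its average if we replace $\chi$ by $\chi'$ and multiply $\gamma$ by
\begin{equation}
e^{-\sigma Q^2(2H-{\cal E}/2\pi)}
\le e^{-\sigma Q^2[(2-\Lambda^2)\ln L_j-C]}\le L_j^{-(\sigma-\delta)Q^2}.
\label{gain}
\end{equation}
The last inequality holds for large $L$. The functions $h$ of different singles
have disjoint supports, so we can dress the singles one after another.

It remains to check Eq.~(\ref{hyp}) at stage $j+1$. An unmarked charged single
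has $Q^2\ge g+1$, and its total factor is
$L_j^{2+\delta-(\sigma-\delta)Q^2}\le(z_{j+1}/z_j)^{g+1}$. A marked single has
$Q^2\ge g+1/4$, and its total factor is at most
$(\hat z_{j+1}/\hat z_j)(z_{j+1}/z_j)^g$. Both are sufficient. An unmarked
composite of $I\ge2$ constituents has $g\le\sum g_i+I-1$, so
\begin{equation}
\gamma p^2\le z_j\,L_j^{3I}M_j^{1-I}(z_jM_j)^{\sum g_i+I-1}
\le z_j\,L_j^{-13\sigma}(z_jM_j)^g .
\end{equation}
This is sufficient because $z_{j+1}\ge L_j^{-\sigma}z_j$ and $g\le12$. The same
calculation, with the prefactor $\hat z_j$, applies to a marked composite. If
its charge is negative, there are two cases. Either the marked constituent was
negative, and the factor $\zeta$ is inherited. Or it was positive, in which case
$g\le\sum g_i+I-2$ and there is a spare factor $z_jM_j\le\zeta$. This completes
the induction.

At stage $J$ there are at most $N_J=C(R/r_J)^2$ active molecules. Put
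$\tau=N_Jz_JM_J$, and suppose that $\tau\le1/2$. The product $P$ of all neutral
molecules is positive and independent of $\omega$. The product $P'$ of the
unmarked charged molecules is at least $1/2$, so
$Z(0)\ge\frac12\overline{\langle P\rangle}$. Each molecule in $P'$ has
$\gamma\le\tau^{\min(|Q|,13)}/N_J$. When we expand $P'$, only sets of molecules
with $\sum|Q|\ge k$ can contribute to a Fourier coefficient in $\omega$ of order
$k$ or higher. For $0\le k\le12$, such a coefficient is therefore at most
$\tau^k(1+1/N_J)^{N_J}\le3\tau^k$ in modulus.

In the second line of Eq.~(\ref{sectors}), a marked molecule of charge $Q$
selects the coefficient of $P'$ of order $k-1/2+Q$. If $Q>0$, this order is at
least $k$. If $Q=-i-1/2$ with $i\ge0$, the order is $k-1-i$, but the marked
activity is at most $\zeta\hat z_J\tau^{\min(i,12)}$. The positive weight $P$ is
common to the numerator and the denominator of $f$. Hence, for $1\le k\le12$,
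\begin{equation}
f(ku)\le C\tau^k,\qquad
f(ku-\nu)\le C\hat z_J(\tau+\zeta)\,\tau^{k-1}.
\label{upper}
\end{equation}
Since $J\le C\sqrt{\ln R}$, both $M_J$ and $\lambda/r_J\le L_J$ are $R^{o(1)}$.
For large $R$ we thus have
\begin{equation}
\tau\le\frac{z_0}{8\pi}R^{2+3\delta}\lambda^{-\sigma},\qquad
\hat z_J\le R^{3\delta}\lambda^{-\sigma/4}.
\label{sizes}
\end{equation}

We can now treat low temperatures. Take $z_0=8\pi y$. If $\sigma>2+2\delta$,
then $z_j$ decays faster than any exponential in $j$, while $M_j$ grows
exponentially. Consequently
\begin{equation}
\sum_jz_jM_j\le Cy ,
\label{sum}
\end{equation}
and $\zeta\le1/2$ for small $y$, uniformly in $R$ and $\mu$. If
$(1-\theta)\sigma>2+3\delta$, then $\tau\to0$ as $R\to\infty$, and
Eq.~(\ref{upper}) gives
\begin{equation}
f(12u)\le C\big(R^{2+3\delta}\lambda^{-\sigma}\big)^{12}.
\label{low}
\end{equation}

For the opposite bound, we show that $f$ must rise with the fugacity. In
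Eq.~(\ref{dy}) with $w=ku$, the integrand is independent of $x$. We bound it
from below by projecting on $A((k-1)u)$. By Eq.~(\ref{dup}), the projection is
expressed through half charges,
\begin{equation}
\partial_yf(ku)\ge\frac{4\pi R^2}{f((k-1)u)}
\Big[f((k-1)u+\nu)f(\nu)-f(ku-\nu)f(u-\nu)\Big]^2 .
\label{proj}
\end{equation}
Equations~(\ref{self}) and (\ref{jensen}) bound the first term from below,
\begin{equation}
f((k-1)u+\nu)f(\nu)\ge c\,\lambda^{-\sigma/2}f((k-1)u).
\label{first}
\end{equation}
To control the second term at arbitrary $\sigma>0$, we work at fugacities so
small that the expansion applies. Define
\begin{equation}
y_1=R^{-45\delta}\min(1,\lambda^{\sigma}R^{-2}),\qquad
\tau_1=y_1R^2\lambda^{-\sigma}=R^{-45\delta}\min(1,R^2\lambda^{-\sigma}),
\end{equation}
and take $z_0=8\pi y_1$, which is allowed for all $y\le y_1$. We have
$y_1(r_j/2)^{2-\sigma}\le R^{-45\delta}$ for all $j\le J$. This follows from
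$r_j\le\lambda\le R$ if $\sigma\le2$, and from $r_j\ge2$ if $\sigma>2$. For large
$R$, therefore, $\zeta\le R^{-42\delta}$ and
$\tau\le\tau_1R^{3\delta}\le R^{-42\delta}$. Equations~(\ref{upper}) and
(\ref{sizes}) then give, for $1\le k\le12$,
\begin{equation}
f(ku-\nu)f(u-\nu)\le C\lambda^{-\sigma/2}\,\tau_1^{k-1}R^{-45\delta}.
\label{second}
\end{equation}

Suppose that $f((k-1)u)\ge c\tau_1^{k-1}$ for $2^{k-13}y_1\le y\le y_1$, as is
true for $k=1$. On this interval the term (\ref{second}) is negligible compared
with the term (\ref{first}). Equation~(\ref{proj}) becomes
$\partial_yf(ku)\ge c\tau_1^k/y_1$. Integration gives $f(ku)\ge c\tau_1^k$ for
$2^{k-12}y_1\le y\le y_1$, which is the hypothesis for the next $k$. After twelve
steps, $f(12u)\ge c\tau_1^{12}$ at $y=y_1$. Any fixed fugacity exceeds $y_1$ for
large $R$, and $f$ increases with $y$. Hence
\begin{equation}
f(12u)\ge c\,R^{-540\delta}\min(1,R^2\lambda^{-\sigma})^{12}
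\qquad\text{for every fixed }y>0 .
\label{high}
\end{equation}

Since $\delta$ is arbitrary and $\Delta F\ge0$, Eqs.~(\ref{low}) and
(\ref{high}) give our second result. We restore the core radius. For every
$T>0$, every $0\le\theta\le1$ and every $y>0$,
\begin{equation}
\limsup_{R\to\infty}\frac{\Delta F}{\ln(R/a)}
\le12\Big[(1-\theta)\frac{\pi K_A}{36}-2T\Big]_+ .
\label{res2a}
\end{equation}
This bound is attained at small fugacity,
\begin{equation}
\lim_{y\to0}\,\liminf_{R\to\infty}\frac{\Delta F}{\ln(R/a)}
=12\Big[(1-\theta)\frac{\pi K_A}{36}-2T\Big]_+ .
\label{res2b}
\end{equation}
In particular,
\begin{equation}
T_c\le(1-\theta)\frac{\pi K_A}{72}\quad\text{for all }y,\qquad
\lim_{y\to0}T_c=(1-\theta)\frac{\pi K_A}{72}.
\label{res2c}
\end{equation}
The energy and entropy of twelve screened disclinations thus give the exact
answer in the dilute limit. Equation~(\ref{res2c}) also shows where the
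superconducting analogy applies. A screening length $R/\mu$ removes only
$\ln\mu$ from the logarithm $\ln(R/a)$ in the energy of a disclination. An
infinite film has a screening length that stays finite as $R\to\infty$. This is
the case $\theta=1$, and not the case $\mu>1/2$.

The expansion also yields the linear response of the neutral gas $Z(0)$. Let
$\sigma>2$, fix $\delta$ with $\sigma>2+2\delta$, and take $y$ small, so that
Eq.~(\ref{sum}) holds. We omit the marked molecule and add $tY_{lm}$ to
$\Theta$. Then $\langle n_{lm}^2\rangle$ is minus the second derivative of the
partition function at $t=0$, divided by $Z(0)$. The product $\Pi$ of all
molecules is positive, and
$-\partial_\vartheta^2\ln(1+\gamma\cos\vartheta)\le6\gamma$ for $\gamma\le1/2$.
It follows that
\begin{equation}
-\partial_t^2\Pi\le-\Pi\,\partial_t^2\ln\Pi
\le6\,\Pi\sum_{\rm molecules}\gamma\,\chi^0(Y_{lm})^2 .
\end{equation}
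By the addition theorem, the mean of $\chi^0(Y_{lm})^2$ over $m$ is at most
$p^2/4\pi$. For a neutral molecule carried by a disc of radius $r_j$, it is at
most $p^2r_j^2\,l(l+1)/4\pi R^2$. At most $C(R/r_{j+1})^2$ molecules are frozen
at step $j$, and by Eq.~(\ref{frozen}) they contribute at most
$Cz_jM_j\,l(l+1)$. The active molecules contribute at most
$N_Jz_J\le C(1+\mu^2)z_JM_J$. Rotational symmetry and Eq.~(\ref{sum}) now give
$\langle n_{lm}^2\rangle\le Cy[l(l+1)+\mu^2]$. The dielectric constant of a mode
$l\ge2$ therefore satisfies
\begin{equation}
1-Cy\le\frac{1}{\varepsilon_l}\equiv
1-\frac{4\pi\sigma\langle n_{lm}^2\rangle}{l(l+1)+\mu^2}\le1
\qquad\Big(T<\frac{\pi K_A}{72},\ y\text{ small}\Big).
\label{res3}
\end{equation}
The constant and the allowed range of $y$ depend only on $K_A/T$, and not on
$l$, $R$ or $\mu$.

This response can be read off from the shape. At fixed $n$, Eq.~(\ref{ham}) is
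Gaussian in $\rho_{lm}$. Adding the conditional variance and the square of the
conditional mean gives
\begin{equation}
\langle\rho_{lm}^2\rangle=\frac{T}{\kappa D_l^2}
\left[1-\frac{1}{\varepsilon_l}\,\frac{\mu^2}{l(l+1)+\mu^2}\right].
\end{equation}
Perfect screening, $\varepsilon_l=\infty$, would give the spectrum of a fluid
vesicle. The value $\varepsilon_l=1$ gives the hexatic stiffening
$K_AD_l^2/l(l+1)$ of Lenz and Nelson \cite{LN}. Equation~(\ref{res3}) shows that
the neutral gas stays within $O(y)$ of the second case at every $K_A/\kappa$.

In conclusion, harmonic shape fluctuations do not destroy the KT transition on
a sphere, and there is no crossover in $T_c$ at $\mu=1/2$. At fixed
$K_A/\kappa$ the transition temperature is exactly that of the rigid sphere, and
it tends to $\pi K_A/72$ at small fugacity. If $K_A/\kappa$ grows as
$(R/a)^{2\theta}$, this limiting temperature falls linearly in $\theta$ and
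reaches zero only when the screening length is $(R/a)^{o(1)}$ core radii. These
statements are proved for the Hamiltonian (\ref{ham}). In a real membrane,
anharmonic terms renormalize $K_A$ and $\kappa$ \cite{PL} and make disclinations
buckle at large $K_A/\kappa$ \cite{DN}, and we have not treated those effects.
Any loss of hexatic order on a large vesicle at fixed $K_A/\kappa$, below the
transition temperature of the rigid sphere, must come from terms beyond
Eq.~(\ref{ham}) and cannot be attributed to the linear screening.

\end{document}
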